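\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathscr X}
\newcommand{\g}{\mathfrak g}
\newcommand{\oo}{\mathfrak o}
\newcommand{\bg}{\mathbf g}
\newcommand{\bl}{\mathbf l}
\newcommand{\ol}{\overline}
\newcommand{\Nmax}{\mathcal N_{\rm tr}^{\rm max}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

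\begin{document}

\title[Character expansions of theta representations]{Wavefront sets and character expansions of tame theta representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric wavefront set of the theta representations of a tame Brylinski--Deligne cover in every residual characteristic. For general groups this was known only for large $p$. When the degree of the cover is pretty good, we compute every coefficient of the local character expansion. When $p$ is very good, we compute the leading coefficients, and show that the value conjectured by Gao and Tsai is a mean of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ whose residue field $k$ has $q$ elements, and let $n$ divide $q-1$. Let $G$ be the group of $F$-points of a split connected reductive group, with Lie algebra $\g$ and Weyl group $W$. We consider a Brylinski--Deligne cover
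$$\mu_n\hookrightarrow \ol G\twoheadrightarrow G.$$
Near the identity, the character of an irreducible genuine representation $\pi$ has an expansion
\begin{equation}\label{E:char}
\chi_\pi\circ\exp=\sum_{\OO}c_\OO(\pi)\,\widehat\mu_\OO
\end{equation}
over the nilpotent $G$-orbits in $\g^*$, see \cite{How74,HC99,Li12}. Among the orbits with $c_\OO\ne0$, let $\Nmax(\pi)$ consist of those which are maximal for the $p$-adic closure order. With the measures of \cite{MW87}, the coefficient of such an orbit is the dimension of a generalized Whittaker space, and so is a positive integer \cite{MW87,Var14,Pat15}. The \emph{type} of $\OO$ is the orbit over $F^{\rm al}$ that contains it. The \emph{geometric wavefront set} of $\pi$ consists of the Zariski-maximal types of orbits with $c_\OO\neq0$.

Our subject is the theta representation $\Theta=\Theta(\pi^\dag,\nu)$, the Langlands quotient of the principal series attached to an exceptional character $\nu$. Let $W_\nu\subset W$ be the integral Weyl group of $\nu$, and write $\varepsilon$ for sign characters. The representation $E_\nu=j_{W_\nu}^W\varepsilon$ is the Springer representation of an orbit $\OO_\nu$ with the trivial local system. For persistent covers and all $p\nmid n$, Gao and Tsai \cite[Conjecture 2.5]{GT22} conjectured that
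\begin{align}
\Nmax(\Theta)\otimes F^{\rm al}&=\{\OO_\nu\},\label{E:C1}\\
c_\OO(\Theta)&=\langle E_\nu,\varepsilon\otimes\sigma^{\XX}\rangle_W\quad\text{for all }\OO\in\Nmax(\Theta).\label{E:C2}
\end{align}
Here $\sigma^\XX$ is the permutation representation of $W$ on $\XX=Y/Y_{Q,n}$ for the twisted action. (They use a saturation of $\nu$, which is $\nu$ itself for saturated covers. We follow \cite{KOW} and use $\nu$ throughout.)

For $\GL_r$, the equality \eqref{E:C1} is due to Savin and to Cai \cite{Cai19}. Gao, Liu and Tsai \cite{GLT25} tabulated the orbits $\OO_\nu$, showed that their split forms are quasi-admissible, and proved \eqref{E:C2} for $\GL_r$. Karasiewicz, Okada and Wang \cite[Theorem 1.1]{KOW} then proved that the geometric wavefront set of $\Theta$ is $\{\OO_\nu\}$ when $p$ exceeds a constant depending on the root datum and the ramification of $F$. Gao and Wang \cite[\S5]{GW26}, also for large $p$, studied $c_\OO$ when $\OO_\nu$ is regular in a Levi subgroup. They proved \eqref{E:C2} for a family of such covers, and pointed out that it does not hold in general. Lower bounds for Whittaker dimensions that are valid for all $p\nmid n$ were recently obtained in \cite{Kar26}.

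\subsection{Main results}
First, we remove the hypothesis on $p$ from the theorem of \cite{KOW}.

\begin{thm}[Theorem \ref{T:WF}]\label{T:1}
For every $p\nmid n$, the geometric wavefront set of $\Theta$ is $\{\OO_\nu\}$.
\end{thm}

The cover need not be persistent, and $p$ may be bad. The proof takes \cite{KOW} as its input. We show that the total multiplicity of the Moy--Prasad types in a Kempf--Hesselink stratum is a polynomial in $q$ independent of $p$, and that these multiplicities determine the geometric wavefront set. The Zariski order is essential here: with the $p$-adic order, \eqref{E:C1} fails for the triple cover of $\Sp_6$ (Example \ref{Ex:Sp}).

Next, we find the whole expansion when $n$ is pretty good (Definition \ref{D:pg}). This means any $n$ for $\GL_r$, odd $n$ for symplectic, orthogonal and spin groups, and $n$ prime to the bad primes for exceptional groups.

\begin{thm}[Theorem \ref{T:full}]\label{T:2}
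Let $n$ be pretty good and $p\nmid n$ arbitrary. Near the identity, $\Theta$ has the same character as
$$\bigoplus_{y\in W\backslash\XX}\Ind_{P_y}^G\mathbf 1,$$
where $P_y$ is a parabolic subgroup whose Weyl group is the stabilizer of $y$. Consequently every coefficient $c_\OO(\Theta)$, leading or not, is a number of $F$-rational parabolic subgroups that polarize a point of $\OO$.
\end{thm}

Last, we determine the leading coefficients for arbitrary $n$, with no condition on the shape of $\OO_\nu$. For a point $x$ of the apartment, let $L_x$ be the reductive quotient of its parahoric subgroup and $W_x$ the Weyl group of $L_x$.

\begin{thm}[Theorem \ref{T:cO}]\label{T:3}
Let $p$ be very good and $\Theta$ unramified. Every orbit $\OO$ of type $\OO_\nu$ is the lift of a nilpotent $v\in{\rm Lie}(L_x)(k)$ for some $x$. Let $\mathcal B_v$ be the Springer fibre of $v$ in $L_x$, and let Frobenius act on $H^{\rm top}(\mathcal B_v)$ by permuting the components.
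\begin{enumerate}
\item[(i)] If $\ol G$ is saturated, then
$$c_\OO(\Theta)=\tr\big(\Fr,\ \Hom_{W_x}(\varepsilon\otimes\C[\XX],H^{\rm top}(\mathcal B_v))\big).$$
\item[(ii)] If $\ol G$ is persistent, the same formula holds for $x=\rho^\vee$. The right side of \eqref{E:C2} is the mean of the coefficients so obtained, taken over the component group of $v$.
\end{enumerate}
\end{thm}

For all covers, Theorem \ref{T:cO} also expresses each leading coefficient as a multiplicity for the finite group $L_x(k)$. Theorems \ref{T:2} and \ref{T:3} together apply to every tame cover of $\GL_r$ and of the symplectic, orthogonal and spin groups.

Three cases are not settled here. We have no formula for the individual coefficients when $p$ is not very good and $n$ is also not pretty good. For non-saturated covers, some leading coefficients are given in closed form only after averaging. The lower coefficients are computed only for pretty good $n$.

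\section{Parahoric restriction of theta representations}

\subsection{Covering groups}
Let $\oo$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let $(X,\Phi;Y,\Phi^\vee)$ be the root datum of a split maximal torus $T$, and $Y^{sc}$ the coroot lattice. As in \cite{GLT25,KOW}, the cover is attached to a pair $(D,\eta=\mathbf 1)$, with quadratic form $Q$ and bilinear form $B_Q$. One has $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\alpha(y)$. Put
$$n_\alpha=\frac n{\gcd(n,Q(\alpha^\vee))},\qquad Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\Z\},\qquad \XX=Y/Y_{Q,n}.$$
Let $Y^{sc}_{Q,n}$ be the span of the $n_\alpha\alpha^\vee$. The cover is \emph{saturated} if $Y^{sc}\cap Y_{Q,n}=Y_{Q,n}^{sc}$. Pro-$p$ subgroups of $G$ lift uniquely to $\ol G$, and we identify them with their lifts.

The affine Weyl group $Y^{sc}\rtimes W$ acts on the apartment $\mathcal A=Y\otimes\R$ and on $\XX$. For $x\in\mathcal A$, let $W_x$ be its stabilizer. Let $G_{x,s}$, $\g_{x,r}$ and $\g^*_{x,r}$ be the Moy--Prasad filtrations, so that $G_{x,0}/G_{x,0+}=L_x(k)$. We fix an additive character $\psi$ of $F$ that is trivial on $\varpi\oo$ but not on $\oo$. Another choice of $\psi$ only permutes the orbits of each type.

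Define a class function on $W_x$ by
$$\sigma_x(w)=\#\{y\in Y/Y_{Q,n}:\ wy-y\in Y_{Q,n}^{sc}\}.$$
Call $x$ \emph{persistent} if $\sigma_x$ is the permutation character of $W_x$ on $\XX$. If $\ol G$ is saturated, every point is persistent. The group $W_{\rho^\vee}\simeq W$ acts by the twisted action $y\mapsto w(y-\rho^\vee)+\rho^\vee$. So $\ol G$ is persistent in the sense of \cite{GT22} exactly when $\rho^\vee$ is, and then $\sigma_{\rho^\vee}=\sigma^\XX$.

\subsection{Theta representations}\label{SS:theta}
From now on, $\Theta$ is the Langlands quotient of an unramified principal series whose inducing character takes the value $q^{-1}$ at $\ol h_\alpha(\varpi^{n_\alpha})$ for all simple $\alpha$. Its Jacquet module $\Theta_U$ along a Borel subgroup is irreducible. It is the inducing representation, conjugated by the longest element of $W$ and twisted by $\delta^{1/2}$ \cite[Theorem 2.3]{Gao17}. We write $c_\OO=c_\OO(\Theta)$.

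A ramified distinguished $\pi^\dag$ reduces to this case. By \cite[Lemma 2.2]{KOW}, after conjugation by the adjoint torus it contains a character of $\ol{T(\oo)}$ that is trivial on all $\ol h_\alpha(\oo^\times)$. A twist by a depth zero character of $G$ then makes it unramified. These operations only permute the coefficients among orbits of the same type.

Let $\chi_0$ be the genuine character of $\ol{T(\oo)}$ that is trivial on the splitting given by $G(\oo)$. Let $\chi_y$ be its conjugate by an element of $\ol T$ that moves $0$ to $y\in Y$. The $\chi_y$ are indexed by $\XX$, and the normalizer of $T$ permutes them through its action on $\XX$.

The root groups of affine roots $\pm a$, with $a=\alpha+j$, give a lifted coroot $a^\vee:\oo^\times\to\ol T$. If $a(y)=0$, then $\chi_y\circ a^\vee=1$. Replacing $a$ by $a+1$ multiplies $a^\vee(u)$ by $(\varpi,u)_n^{\pm Q(\alpha^\vee)}$. Hence $\chi_y\circ a^\vee=1$ if and only if $n_\alpha\mid a(y)$. In that case we call $a$ a \emph{$y$-wall}.

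The next two statements are close to the analysis in \cite{KOW}. We give proofs, as we need them for every $p$. For an alcove $A$, let $I_A^+$ be its pro-$p$ Iwahori subgroup.

\begin{lm}\label{L:index}
One has $\Theta^{I_A^+}=\bigoplus_{y\in\XX}\chi_y$. If a wall $a$ of $A$ is a $y$-wall, then the root groups of $\pm a$ fix the $\chi_y$-line.
\end{lm}

\begin{proof}
Let $e_A$ be the projector onto $I_A^+$-fixed vectors. If $A'$ is adjacent to $A$ along $a$, then $e_Ae_{A'}e_A=q^{-2}T_sT_{s^{-1}}$, where $T_s$ is the Hecke operator of a representative of the reflection in $a$. By the quadratic relation, its eigenvalue on a $\chi$-isotypic part is $q^{-1}$ if $\chi\circ a^\vee\ne1$. Otherwise its eigenvalues are $1$ or $q^{-2}$, according as $T_s$ acts by $q$ or $-1$.

For any two alcoves, $e_Ae_{A'}$ is the product of the projectors along a minimal gallery. So $e_Ate_A$ is invertible on $\Theta^{I_A^+}$ for $t\in\ol T$, and Jacquet's lemma gives $\Theta^{I_A^+}\simeq\Theta_U$. This proves the first claim.

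Choose a regular $z\in Y_{Q,n}^{sc}$ such that $a$ separates $A$ from $A+z$. Let $t$ be a central element of $\ol T$ that translates by $z$. Take a minimal gallery from $A$ to $A+z$ that first crosses $a$. It crosses $\ell=\sum_{\alpha>0}|\alpha(z)|$ walls, of which $\ell'=\sum_{\alpha>0}|\alpha(z)|/n_\alpha$ are $y$-walls. On the $\chi_y$-line, the operator
$$e_Ae_{A+z}e_A=(e_Ate_A)(e_At^{-1}e_A)$$
is the product of the eigenvalues attached to these walls. Each factor on the right acts as $t^{\pm1}$ does on the Jacquet module along the unipotent radical that it contracts. As $\nu$ is the half sum of the $\alpha/n_\alpha$ on $Y^{sc}$, each factor has absolute value $q^{-\ell/2}q^{\ell'/2}$. The product is therefore $q^{\ell'-\ell}$, which forces the eigenvalue $1$ at every $y$-wall.
\end{proof}

Let $Q_w$, for $w\in W_x$, be the Green functions of $L_x(k)$. For a class function $\sigma$ on $W_x$ put $Q_\sigma=|W_x|^{-1}\sum_w\sigma(w)Q_w$. Let $\theta_x$ be the character of $\Theta^{G_{x,0+}}$ on the unipotent elements of $L_x(k)$. Let $T_{x,\rm ad}$ be the image of $T$ in the adjoint group of $L_x$.

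\begin{prop}\label{P:para}
The mean of the $T_{x,\rm ad}(k)$-conjugates of $\theta_x$ is $Q_{\sigma_x}$. If $x$ is persistent, then $\theta_x=Q_{\sigma_x}$.
\end{prop}

\begin{proof}
By \cite[12.11]{BD01}, the space $\Theta^{G_{x,0+}}$ is a representation of the $k$-points of a central extension of $L_x$ by $\mathbb G_m$. Its constituents lie in principal series, because $\Theta$ is a quotient of one. By Lemma \ref{L:index}, it is a sum of irreducibles $\rho_y\subset\Ind\chi_y$, one for each $W_x$-orbit in $\XX$.

Let $W'_y\subset W_x$ be the stabilizer of $\chi_y$. Let $W_y^0$ be generated by the reflections in the $y$-walls through $x$. The reflections in all $y$-walls generate the affine reflection group $\{w:wy-y\in Y^{sc}_{Q,n}\}$, so $W_y^0$ is the intersection of this group with $W_x$.

Apply Lemma \ref{L:index} to all alcoves around $x$. It shows that, in the parametrization of \cite{HL80}, the Hecke algebra of $W_y^0$ acts on $\rho_y$ by the index character. Thus $\rho_y$ is a semisimple character. By \cite[Theorem 10.7]{DL76}, applied to a regular embedding, $\rho_y$ has $[W'_y:W_y^0]$ conjugates under $T_{x,\rm ad}(k)$, and their sum is
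$$|W_y^0|^{-1}\sum_{w\in W_y^0}R_{T_w}(\chi_y).$$
On unipotent elements this is $Q_\sigma$ for $\sigma=\Ind_{W_y^0}^{W_x}\mathbf 1$. Both claims follow, since
$$\sum_{y\in W_x\backslash\XX}[W'_y:W_y^0]^{-1}\Ind_{W_y^0}^{W_x}\mathbf 1=\sigma_x,$$
and $W'_y=W_y^0$ for all $y$ when $x$ is persistent.
\end{proof}

\subsection{A resolution on the building}
Let $\pi$ be $\Theta$ or an unnormalized induced representation $\Ind_P^G\mathbf 1$. The projectors onto the spaces $\pi^{G_{f,0+}}$, for vertices $f$ of the building, form a consistent system in the sense of \cite{MS10}. Indeed, the required identities involve only pro-$p$ subgroups, so they persist in $\ol G$. By \cite[Theorem 2.4]{MS10}, for a finite convex subcomplex $\Sigma$ the chain complex $\bigoplus_{f\subset\Sigma}\pi^{G_{f,0+}}$ resolves $\sum_{f\subset\Sigma}\pi^{G_{f,0+}}$. These subspaces exhaust $\pi$.

Let $J$ be an open subgroup of a pro-$p$ Iwahori subgroup, and $\tau$ an irreducible representation of $J$. Take for $\Sigma$ the fixed set of a small normal open subgroup of that Iwahori subgroup. We obtain
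\begin{equation}\label{E:EP}
\dim\Hom_J(\tau,\pi)=\sum_{f\in J\backslash\Sigma}(-1)^{\dim f}\dim\Hom_{J\cap G_{f,0}}(\tau,\pi^{G_{f,0+}}).
\end{equation}

\section{The full expansion for pretty good degree}

The following terminology is Herpel's \cite{Her13}.

\begin{dfn}\label{D:pg}
The integer $n$ is \emph{pretty good} if, for every subset $\Phi'\subset\Phi$, the torsion subgroups of $X/\Z\Phi'$ and $Y/\Z\Phi'^\vee$ have order prime to $n$.
\end{dfn}

For $y\in\XX$, put $\Phi_y=\{\alpha:B_Q(y,\alpha^\vee)\in n\Z\}$. If $n$ is pretty good, this is a Levi subsystem, because $Y/\Z\Phi_y^\vee$ has no $n$-torsion. Let $P_y$ be a parabolic subgroup with this Levi subsystem.

For an orbit $\OO$ in the Richardson class of $P_y$, fix $e\in\OO$. Let $N_y(\OO)$ be the number of $G$-conjugates of $P_y$ whose Lie algebra is annihilated by $e$. For other orbits put $N_y(\OO)=0$.

\begin{thm}\label{T:full}
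Let $n$ be pretty good. As representations of a pro-$p$ Iwahori subgroup,
$$\Theta\simeq\bigoplus_{y\in W\backslash\XX}\Ind_{P_y}^G\mathbf 1,$$
where $W$ acts linearly on $\XX$. For every nilpotent orbit $\OO$,
$$c_\OO=\sum_{y\in W\backslash\XX}N_y(\OO).$$
\end{thm}

\begin{proof}
Let $y=\sum c_\alpha\alpha^\vee\in Y^{sc}\cap Y_{Q,n}$, the sum being over simple roots. Then $\sum c_\alpha Q(\alpha^\vee)\alpha\in nX$. Since $X/\Z\Phi$ has no $n$-torsion, $n_\alpha\mid c_\alpha$. So $\ol G$ is saturated, and the stabilizer of $y\in\XX$ in $W$ is $W(\Phi_y)$.

Fix $x\in\mathcal A$, and let $\Phi_x$ be the root system of $L_x$. The homomorphism $\Z\Phi_x\to\Z$ given by $x$ extends to a homomorphism $X\to\Q$ with denominators prime to $n$. This is a point $x'\in Y\otimes\Q$ fixed by $W_x$, and it has a well-defined image in $\XX$. Translation by this image turns the affine action of $W_x$ on $\XX$ into the linear one. Hence $\sigma_x$ is the restriction to $W_x$ of $\sum_y\Ind_{W(\Phi_y)}^W\mathbf 1$.

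By the Iwasawa decomposition, the $G_{x,0+}$-invariants of $\bigoplus_y\Ind_{P_y}^G\mathbf 1$ then have character $Q_{\sigma_x}$ on unipotent elements. By Proposition \ref{P:para}, so do those of $\Theta$. In \eqref{E:EP}, the pro-$p$ group $J\cap G_{f,0}$ acts through unipotent elements. So every $\tau$ has the same multiplicity on both sides, which proves the first claim.

Near the identity, the character of $\Ind_P^G\mathbf 1$ is the Fourier transform of the image of the Liouville measure under the moment map $T^*(G/P)\to\g^*$; see \cite{How74} and \cite[II.1.3]{MW87}. Over the Richardson class this map is \'etale and symplectic, and the complement of that part has measure zero. The image measure for $P_y$ is thus $\sum_\OO N_y(\OO)\mu_\OO$.
\end{proof}

The decomposition of $Y/nY$ into parabolic orbits used here goes back to Sommers \cite{Som97}.

\begin{eg}
Let $\ol G$ be a Kazhdan--Patterson cover of $\GL_r$, and put $d=[Y_{Q,n}:nY]$. Let $\mu$ be a partition of $r$ with $\ell$ parts, of which $m_i$ are equal to $i$. Each Richardson orbit has one polarization of a given kind, and $Y_{Q,n}/nY$ acts freely on $W\backslash(Y/nY)$. So the coefficient of the transposed partition is
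$$c_{\mu^\top}=\frac{n!}{d\,(n-\ell)!\,\prod_im_i!}\quad\text{if }\ell\le n,\qquad c_{\mu^\top}=0\quad\text{if }\ell>n.$$
For $r=an+b$ with $0\le b<n$, the leading coefficient is $\binom nb/d$. This is the coefficient treated in \cite[Theorem 5.1]{GLT25}.
\end{eg}

\begin{eg}
Let $G=G_2$ and $n=5$, with $Q=1$ on short coroots. The set $\XX=Y/5Y$ has one fixed point and four orbits of size six, two for each maximal parabolic subgroup. The orbits of the distinguished type $G_2(a_1)$ correspond to cubic \'etale algebras $E/F$. Such an orbit has one polarization of Heisenberg type, and one of the other type for each $F$-algebra map $E\to F$. Thus $c_\OO=8$, $4$ or $2$, according as $E$ has three, two or one simple factors. Formula \eqref{E:C2} predicts $4$.
\end{eg}

\begin{eg}\label{Ex:Sp}
Let $G=\Sp_{2r}$ and $n=3$, with $Q=1$ on short coroots. Then $\XX=(\Z/3)^r$, and Theorem \ref{T:full} gives $\bigoplus_{j=0}^r\Ind_{P_j}^G\mathbf 1$, where $P_j$ stabilizes an isotropic $j$-space. The orbit of an element $e$ of type $(2^r)$ is determined by the quadratic form $\langle eu,u\rangle$ on $F^{2r}/\ker e$. If $e$ lies in the nilradical attached to an isotropic $(r-1)$-space $\Pi$, then $\Pi^\perp/\ker e$ is an isotropic line for this form.

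Take $r=3$ and $e$ with anisotropic form. Its orbit has coefficient $1$, coming from $P_3$. The only orbits of larger dimension in the expansion come from $P_2$, and have type $\OO_\nu=(3^2)$. They lie in the closed set swept out by the nilradical of $P_2$, which does not contain $e$. Hence
$$\Nmax(\Theta)\otimes F^{\rm al}\supset\{(3^2),(2^3)\},$$
and \eqref{E:C1} fails for the $p$-adic order. That the two orders can give different answers was first shown by C.-C. Tsai \cite{Tsa25}.
\end{eg}

\section{Moy--Prasad types in very good characteristic}\label{S:MP}

\subsection{Multiplicities of cosets}
For the moment $p$ is arbitrary. For $x\in\mathcal A$ and $r<0$, the space $V_{x,r}=\g^*_{x,r}/\g^*_{x,r+}$ is a representation of $L_x$. Its weights are the $\alpha\in\Phi\cup\{0\}$ with $\alpha(x)\equiv r\bmod\Z$. An element $v$ is a coset $[v]\subset\g^*$, and defines a character $\psi_v$ of $G_{x,-r}/G_{x,(-r)+}$. Let $m_\Theta(v)$ be the multiplicity of $\psi_v$ in $\Theta$, and let $m_\OO(v)=\mu_\OO([v])$. Each of these functions $m$ has the following properties.
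\begin{enumerate}
\item[(A1)] It is $L_x(k)$-invariant on $V_{x,r}$.
\item[(A2)] If $\g^*_{x,r+}\subset\g^*_{x',r'+}\subset\g^*_{x',r'}\subset\g^*_{x,r}$ and $v'\in V_{x',r'}$, then $m(v')$ is the sum of the $m(v)$ over $v\in V_{x,r}$ with $[v]\subset[v']$.
\end{enumerate}
Applying \eqref{E:char} to the function $\psi_v^{-1}$ gives, uniformly in $x$,
\begin{equation}\label{E:deep}
m_\Theta=\sum_\OO c_\OO m_\OO\quad\text{on }V_{x,r},\qquad\text{for }r\ll0.
\end{equation}

In the rest of this section, $p$ is very good for $G$. We identify $\g^*$ with $\g$ by an invariant form $B$ that is nondegenerate over $\oo$. Let $\bg$ be the Lie algebra of the special fibre $G_k$. A point $x$ defines a grading $\bg=\bigoplus_{r\in\R/\Z}\bg_r$, and $\g_{x,r}/\g_{x,r+}\simeq\bg_r$ compatibly with brackets. The grading comes from a diagonalizable subgroup scheme $D_x\subset T_k$, whose connected centralizer is $L_x$. Our functions also satisfy:
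\begin{enumerate}
\item[(A3)] $m(v)=0$ unless $v\in\bg_r$ is nilpotent.
\end{enumerate}
Indeed, if $m(v)\ne0$, then $[v]$ meets $\g_{z,0}$ for some point $z$ of the building. For $m_\OO$ this is clear. For $m_\Theta$ it holds because $\psi_v$ must be trivial on the intersection of $G_{x,-r}$ with some pro-$p$ Iwahori subgroup, as in \cite{MP94}. An element of $\g_{z,0}$ has bounded powers in a faithful representation, so $v$ is nilpotent because $r<0$.

\subsection{Lifting}
We use the theory of associated cocharacters \cite{Jan04,Pre03}. In very good characteristic, centralizers are smooth, and the cocharacters associated with nilpotent elements are, up to conjugacy, the neutral cocharacters of characteristic zero. Let $\lambda$ be associated with $v$, and write $\bg(i)$ for its weight spaces. Then $\ad v$ is injective on $\bg(\le-1)$, and its image contains $\bg(\ge1)$. Let $d(v)$ be the dimension of the $G_k$-orbit of $v$.

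\begin{lm}\label{L:assoc}
Let $v\in\bg_r$ be nilpotent. After conjugation by $L_x(k)$, there is a $\lambda\in Y$ associated with $v$.
\end{lm}

\begin{proof}
We may assume $v\ne0$. Let $\lambda_0$ be an associated cocharacter defined over $k$ \cite{McN04}, and let $Z$ be the centralizer of $v$. The stabilizer scheme of the line $kv$ is $N=\lambda_0(\mathbb G_m)Z$, which is smooth. We have $N=R\rtimes Z_N(\lambda_0)$, where $R$ is the unipotent radical of $Z$. The weights of $\lambda_0$ filter $R$ by vector groups with linear $N$-action.

The subgroup $D_x\subset N$ is linearly reductive, so it is conjugate under $R(k)$ into $Z_N(\lambda_0)$. Thus some associated cocharacter over $k$ commutes with $D_x$. It lies in $L_x$, and can be conjugated into $T$.
\end{proof}

Given such a $\lambda$, a \emph{lift} of $v$ is an element $e\in[v]$ that is a sum of root vectors of $\lambda$-weight $2$ and depth exactly $r$ at $x$. The map $\ad e:\g(0)\to\g(2)$ is onto, since its reduction is. So $\lambda$ is neutral for $e$, and $\ad e$ has rank $d(v)$. The lemma and this definition also apply when $r=0$. Let $U(\le i)$ and $U(\ge i)$ be the unipotent subgroups of $L_x$ defined by $\lambda$.

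\begin{lm}\label{L:slice}
\begin{enumerate}
\item[(i)] The group $U(\ge1)(k)$ is transitive on $v+\bg_r(\ge3)$.
\item[(ii)] The group $U(\le-1)(k)$ acts freely on $v+\bg_r(\le1)$. A nilpotent element $v'$ of this set outside the orbit of $v$ has $d(v')>d(v)$. If $r=0$, its $L_x$-orbit is also strictly greater than that of $v$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) follows by induction on the weight, since $\ad v:\bg_0(i)\to\bg_r(i+2)$ is onto for $i\ge1$. For (ii), let $\mathbf c\subset\bg(\le0)$ be a complement of $[\bg,v]$ that is homogeneous for both gradings. By injectivity of $\ad v$ on negative weights, a similar induction writes each element of $v+\bg_r(\le1)$ uniquely as $u(v+c)$, with $u\in U(\le-1)$ and $c\in\mathbf c\cap\bg_r$.

The action of $t^2\lambda(t)^{-1}$ preserves nilpotent orbits and contracts $v+\mathbf c$ to $v$. By transversality, $v$ is an isolated point of the intersection of its orbit with $v+\mathbf c$. So every other nilpotent point of $v+\mathbf c$ has a strictly greater orbit. When $r=0$, the same argument applies in $L_x$.
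\end{proof}

\begin{lm}\label{L:hensel}
Let $d\ge0$. A nilpotent element of $e+\g_{x,(r+d)+}$ either lies in $G_{x,d+}\cdot e$, or its $G$-orbit has dimension greater than $d(v)$ and has $e$ in its closure. For $r<0$,
\begin{equation}\label{E:vol}
m_{Ge}(v)=\prod_{0<d<-r}\big|[\bg_d,v]\big|^{1/2}.
\end{equation}
\end{lm}

\begin{proof}
Lift a homogeneous basis of $\mathbf c$ to span a $\lambda$-graded subspace $\mathfrak c\subset\g(\le0)$. Since $\ad e$ and $\ad v$ have the same rank, $\g=[\g,e]\oplus\mathfrak c$, and
$$[\g,e]\cap\g_{x,r+d}=[\g_{x,d},e]\qquad\text{for all }d\in\R.$$
For $d'>0$, the group $G_{x,d'}$ acts on $[v]$ modulo $\g_{x,(r+d')+}$ through translations by $[\bg_{d'},v]$. By successive approximation, every element of $e+\g_{x,(r+d)+}$ is $G_{x,d+}$-conjugate into $e+\mathfrak c$. The contraction argument of Lemma \ref{L:slice} now gives the first claim.

It follows that $[v]\cap Ge=G_{x,0+}e$. It also follows that, for $d>0$, the set $G_{x,d}e$ consists of $|[\bg_d,v]|$ orbits of $G_{x,d+}$. The images $M_d$ of $\g_{x,d}$ in $\g/\g_e$ have the same successive indices, and for large $d$ the exponential shows that $G_{x,d}e$ and $M_d$ have equal volume. So $m_{Ge}(v)$ is the volume of $M_{0+}$ for the self-dual measure of $\psi(B(e,[\,\cdot\,,\cdot\,]))$. The dual lattice of $M_{0+}$ is $M_{-r}$. Its volume is therefore $[M_{0+}:M_{-r}]^{1/2}$, which is \eqref{E:vol}.
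\end{proof}

\subsection{Homogeneity}
For $t\in\R$, put $(x_t,r_t)=(x-t\lambda,r-2t)$. A vector of $\lambda$-weight $i$ and depth $r+d$ at $x$ has depth $r_t+d+t(2-i)$ at $x_t$. So $e$ defines $v_t\in V_{x_t,r_t}$ for all $t>r/2$, and $v_t$ is always the same element of $\bg$. The following is a form of the descent arguments of Barbasch--Moy \cite{BM97} and DeBacker \cite{DeB02a}.

\begin{lm}\label{L:ray}
Suppose $m$ satisfies {\rm(A1)--(A3)} and vanishes at all nilpotent $v'$ with $d(v')>d(v)$. Then $m(v_t)/m_{Ge}(v_t)$ is constant for $t>r/2$.
\end{lm}

\begin{proof}
Fix $t_0$, and grade $\bg$ by $x_{t_0}$. For $t$ slightly smaller than $t_0$, the coset $[v_t]$ is the union of the cosets in $v+\bg_{r_{t_0}}(\ge3)$. For $t$ slightly larger, it is the union of those in $v+\bg_{r_{t_0}}(\le1)$. By Lemma \ref{L:slice}, in the two cases
$$m(v_t)=q^{\dim\bg_{r_{t_0}}(\ge3)}\,m(v_{t_0}),\qquad m(v_t)=q^{\dim\bg_0(\le-1)}\,m(v_{t_0}).$$
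By Lemma \ref{L:hensel}, the function $m_{Ge}$ satisfies the same hypotheses. So the ratio is locally constant.
\end{proof}

For large $p$, the next result is contained in \cite{DeB02a,DeB02b}.

\begin{prop}\label{P:hom}
\begin{enumerate}
\item[(i)] The equality \eqref{E:deep} holds for all $r<0$.
\item[(ii)] Every nilpotent $G$-orbit contains a lift of a nilpotent $v\in{\rm Lie}(L_x)(k)$, for some $x$.
\end{enumerate}
\end{prop}

\begin{proof}
The difference of the two sides of \eqref{E:deep} satisfies (A1)--(A3), and vanishes at $v_t$ for large $t$. So (i) follows from Lemma \ref{L:ray} by descending induction on $d(v)$.

For (ii), let $\OO$ be an orbit. Since $m_\OO(0)\ne0$, we can choose $(x,r,v)$ with $m_\OO(v)\ne0$ and $d(v)$ maximal. Let $e$ be a lift. We have $[v_{t+1}]=\varpi^{-2}\lambda(\varpi)[v_t]$. So increasing $t$ by one multiplies $m_\OO(v_t)$ by $q^{\dim\OO}$ and $m_{Ge}(v_t)$ by $q^{d(v)}$. Lemma \ref{L:ray} gives $\dim\OO=d(v)$, and then Lemma \ref{L:hensel} gives $e\in\OO$. At $t=r/2$, the element $e$ is a lift from ${\rm Lie}(L_{x_t})$.
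\end{proof}

\subsection{Reduction to the finite group}
Write $\bl={\rm Lie}(L_x)$, and let $v\in\bl(k)$ be nilpotent. It defines a character $\psi_v$ of $U(\le-2)(k)$. The generalized Gelfand--Graev character $\Gamma_v$ is given by $\Ind\psi_v=q^{\dim\bl(1)/2}\Gamma_v$. For a class function $\sigma$ on $W_x$, put
$$\tau_v(\sigma)=\frac1{|W_x|}\sum_{w\in W_x}\varepsilon(w)\sigma(w)\tr\big(\Fr\circ w,\ H^{\rm top}(\mathcal B_v)\big).$$
Here $\Fr$ permutes the components, and $W_x$ acts trivially on $H^0(\mathcal B_v)$.

A quasi-logarithm \cite[\S1.8]{KV06} identifies the unipotent variety of $L_x$ with its nilpotent cone. It takes $U(\le-2)$ to $\bl(\le-2)$, and $\psi_v$ to $\psi(B(v,\cdot))$. We recall three facts, with $N$ the number of positive roots of $L_x$.
\begin{enumerate}
\item[(G1)] One has $Q_w(u)=\sum_i(-1)^i\tr(\Fr\circ w,H^i(\mathcal B_u))$, with unnormalized Frobenius. This holds for all $p$ and $q$ \cite{Lus90,Sho95}.
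\item[(G2)] For nilpotent $Z$, one has $Q_\sigma(Z)=q^{-N}\sum_{Z'}Q_{\varepsilon\sigma}(Z')\psi(B(Z,Z'))$, summed over nilpotent $Z'\in\bl(k)$ \cite{Spr76,Let05}.
\item[(G3)] The constituents of $H^i(\mathcal B_Z)$ below the top degree are Springer representations of orbits strictly greater than that of $Z$ \cite{BoM81}.
\end{enumerate}
The computation below follows Lusztig's \cite{Lus92}.

\begin{prop}\label{P:lead}
Let $\OO$ be the orbit of a lift of $v$.
\begin{enumerate}
\item[(i)] If $\OO$ is not in the closure of another orbit with nonzero coefficient, then $c_\OO=\langle\Gamma_v,\theta_x\rangle$.
\item[(ii)] Suppose that no orbit of dimension greater than $\dim\OO$ has a nonzero coefficient. Then the mean of the coefficients of lifts of the $T_{x,\rm ad}(k)$-conjugates of $v$ is $\tau_v(\sigma_x)$. If $x$ is persistent, then $c_\OO=\tau_v(\sigma_x)$.
\end{enumerate}
\end{prop}

\begin{proof}
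For small $t>0$, the group $G_{x-t\lambda,2t}$ is the preimage of $U(\le-2)(k)$ in $G_{x,0}$. Hence $m_\Theta(v_t)=q^{\dim\bl(1)/2}\langle\Gamma_v,\theta_x\rangle$. Also $m_\OO(v_t)=q^{\dim\bl(1)/2}$ by \eqref{E:vol}. Part (i) follows from Proposition \ref{P:hom} and Lemma \ref{L:hensel}.

By Proposition \ref{P:para}, it remains to show that $\langle\Gamma_v,Q_{\sigma_x}\rangle=\tau_v(\sigma_x)$. By (G2),
$$q^{\dim\bl(1)/2}\langle\Gamma_v,Q_{\sigma_x}\rangle=q^{-N}\sum_{Z\in v+\bl(\le1)}Q_{\varepsilon\sigma_x}(Z).$$
Suppose first that no constituent of $\varepsilon\sigma_x$ is attached to an $L_x$-orbit strictly greater than that of $v$. By Lemma \ref{L:slice} and (G3), the right side is then
$$q^{-N+\dim\bl(\le-1)+\dim\mathcal B_v}\,\tau_v(\sigma_x).$$
The exponent equals $\dim\bl(1)/2$, because $\dim\mathcal B_v=N-\frac12\dim L_xv$ and $\dim L_xv=2\dim\bl(\le-1)-\dim\bl(1)$. This is the required equality.

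Suppose instead that there is such an orbit, and choose a maximal one. The calculation just made applies to its rational points $v'$. Characteristic functions of distinct local systems are linearly independent, so $\tau_{v'}(\sigma_x)\ne0$ for some $v'$. After replacing $v'$ by a conjugate, we get $m_\Theta(v'_t)\ne0$. By Proposition \ref{P:hom} and Lemma \ref{L:hensel}, some orbit of dimension at least $d(v')$ has a nonzero coefficient. But the orbit of $v'$ meets the transversal slice $v+(\mathbf c\cap\bl)$ over $\ol k$, so $d(v')>d(v)$ by the proof of Lemma \ref{L:slice}. This contradicts the hypothesis.
\end{proof}

\section{Wavefront sets in arbitrary residual characteristic}

We now fix the root datum, $D$ and $n$, and let $F$ vary over all $p$-adic fields with $n\mid q-1$. A quantity is \emph{uniform} if it is the value at $q$ of a polynomial that depends neither on $F$ nor on the choice of $\Theta$.

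\subsection{Dimensions of fixed vectors}
Let $L$ be a split reductive group over $\Z$. Let $\mathfrak a$ be a set of positive roots that is stable under adding positive roots, and let $U_{\mathfrak a}$ be the corresponding normal subgroup of the Borel subgroup.

\begin{lm}\label{L:green}
The sum $\sum_{u\in U_{\mathfrak a}(k)}Q_w(u)$ is uniform.
\end{lm}

\begin{proof}
Let $\pi:\widetilde L\to L$ be the Grothendieck--Springer map over $S={\rm Spec}\,\Z[1/\ell]$. Since $\widetilde L$ is smooth and $\pi$ is proper and fibrewise small, $K=R\pi_*\ol\Q_\ell$ is universally locally acyclic over $S$ and relatively perverse up to shift. For such sheaves, restriction to the generic fibre is fully faithful \cite[Theorem 1.10]{HS23}. So the Springer action extends to $K$. It gives the Springer action on every fibre, since it does so over the regular semisimple locus.

The Bruhat decomposition paves $\pi^{-1}(U_{\mathfrak a})$ by affine spaces over $S$. Its compactly supported cohomology sheaves on $S$ therefore vanish in odd degrees. In degree $2i$ they are lisse, with Frobenius eigenvalues $q^i$. The trace $b_i$ of $w$ on them is constant on $S$. By (G1) and the trace formula, the sum is $\sum_ib_iq^i$ whenever $p\ne\ell$. Two choices of $\ell$ give the same polynomial, so all $p$ are covered.
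\end{proof}

The cancellation in the next proof is of the kind used in \cite{BKV16}.

\begin{lm}\label{L:fixed}
For $x\in\mathcal A$ and $s>0$, the dimension of $\Theta^{G_{x,s}}$ is uniform.
\end{lm}

\begin{proof}
Let $A_0$ be an alcove with $x$ in its closure, and $I$ its Iwahori subgroup. Apply \eqref{E:EP} with $\tau$ trivial to $J=G_{x,s}$, which is normal in $I$. The $I$-orbits of facets are represented by the facets $f$ of $\mathcal A$. The orbit of $f$ consists of $q^{j(f)}$ orbits of $J$, where $j(f)$ counts the affine roots that are positive on $A_0$, negative on $f$, and less than $s$ at $x$.

The image of $J\cap G_{f,0}$ in $L_f(k)$ is a group $U_{\mathfrak a}(k)$, which is normalized by the adjoint torus. By Proposition \ref{P:para} and Lemma \ref{L:green}, the contribution of each $f$ is uniform. It remains to show that the contributions cancel outside a bounded set independent of $F$.

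Group the facets $f$ according to the alcove $A$ nearest to $A_0$ with $f\subset\ol A$. A convex complex containing $A_0$ is a union of such groups. Normalize the walls of $A$ to be positive on $A$. The facets in its group are cut out by the subsets of those walls that are positive on $A_0$. They all have the same $j(f)$ and the same group $J\cap G_{f,0}$.

In each simple factor, a fixed positive combination of the walls of $A$ equals $1$. So, except for finitely many $A$, some wall $a$ has $a(x)>s$. Pair a facet $f$ not contained in $a$ with its face $f'$ in $a$. The quotient $G_{f,0+}/G_{f',0+}$ is generated by root groups of affine roots $b$ with $b(x)\ge a(x)>s$, and these root groups lie in $J$. So $f$ and $f'$ give the same space of invariants, and their contributions cancel.
\end{proof}

\subsection{Kempf--Hesselink strata}
Identify $X\otimes\Q$ with $Y\otimes\Q$ by a $W$-invariant inner product. For $0\ne v\in V=V_{x,r}$ and $g\in L_x(\ol k)$, take the point nearest to $0$ in the convex hull of the weights of $gv$. Let $\beta(v)$ be such a point of maximal norm. For $\beta\ne0$, let $L_\beta\subset P_\beta$ be the Levi and parabolic subgroups of $L_x$ defined by $\beta$. Let $V(\beta)$ and $V(>\beta)$ be the sums of the weight spaces with $(\alpha,\beta)=(\beta,\beta)$ and $(\alpha,\beta)>(\beta,\beta)$ respectively.

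The following facts hold in every characteristic \cite{Kem78,Hes79,Kir84}; see also \cite{CP13}.
\begin{enumerate}
\item[(K1)] The point $\beta(v)$ is unique up to $W_x$, and is attained by some $g\in L_x(k)$.
\item[(K2)] Let $S_\beta=\{v:\beta(v)\in W_x\beta\}$, and let $S'_\beta$ be the corresponding set for $L_\beta$ acting on $V(\beta)$. Then $S_\beta\simeq L_x(k)\times^{P_\beta(k)}(S'_\beta+V(>\beta))$.
\item[(K3)] In characteristic zero, the invariant of a nilpotent orbit $\OO\ne0$ with neutral cocharacter $\lambda$ is $\beta_\OO=2\lambda/(\lambda,\lambda)$. If $0\ne\OO'<\OO$, then $|\beta_{\OO'}|>|\beta_\OO|$.
\end{enumerate}
Put
$$N(x,r,\beta)=\sum_{v\in S_\beta}m_\Theta(v).$$
The next argument adapts the recursion by which Clarke and Premet \cite{CP13} count the points of strata.

\begin{prop}\label{P:unif}
The number $N(x,r,\beta)$ is uniform.
\end{prop}

\begin{proof}
We use induction on $\dim V$. The set $S_\beta$ is empty unless $\beta$ is the point nearest to $0$ in the hull of some set of weights. Let $\beta_0$ be this point for the set of all weights of $V$. Any other such $\beta$ is nonzero and has $V(\beta)\ne V$.

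For such a $\beta$ and small $\delta>0$, put $(x',r')=(x+\delta\beta,\,r+\delta(\beta,\beta))$. Then $L_{x'}=L_\beta$ and $V_{x',r'}=V(\beta)$. The coset of $v'\in V_{x',r'}$ is the union of the cosets in $v'+V(>\beta)$. By (A1), (A2) and (K2),
$$N(x,r,\beta)=[L_x(k):P_\beta(k)]\,N(x',r',\beta),$$
which is uniform by induction. The sum over all strata is
$$\dim\Theta^{G_{x,(-r)+}}-\dim\Theta^{G_{x,-r}},$$
which is uniform by Lemma \ref{L:fixed}. So the remaining term $N(x,r,\beta_0)$ is uniform too.
\end{proof}

\subsection{The geometric wavefront set}

\begin{thm}\label{T:WF}
For every $p\nmid n$, each orbit with $c_\OO\ne0$ has type at most $\OO_\nu$, and some such orbit has type $\OO_\nu$.
\end{thm}

\begin{proof}
We compare $F$ with the fields $\Q_{p'}$, for large primes $p'\equiv1\bmod n$. For these fields the theorem is \cite[Theorem 1.1]{KOW}, and \S\ref{S:MP} applies.

\emph{Step 1: vanishing of polynomials.} Over $\Q_{p'}$, let $v\ne0$ have $m_\Theta(v)\ne0$. Then $v$ is nilpotent. By Proposition \ref{P:hom} and Lemma \ref{L:hensel}, the type $\OO$ of its lift is at most $\OO_\nu$. An associated cocharacter is optimal in Kempf's sense \cite{Pre03}, and by Lemma \ref{L:assoc} it can be taken in $L_x$. So $\beta(v)\in W\beta_\OO$. Since there are infinitely many $p'$, the polynomial $N(x,r,\beta)$ vanishes identically unless $\beta\in W\beta_\OO$ for some $0\ne\OO\le\OO_\nu$.

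\emph{Step 2: the upper bound.} Over $F$, let $e\ne0$ lie in an orbit with nonzero coefficient, of type $\OO$. We may assume that it has a neutral cocharacter $\lambda\in Y$. Put $\beta=\beta_\OO$, and let $M$ be the centralizer of $\lambda$. On the enlarged building of $M$, consider
$$\varphi(z)=\max\{r:e\in\g^*_{z,r}\}-(z,\beta).$$

By (K2) and (K3) in characteristic zero, $e$ is semistable in $\g^*(2)$ for the action of $M$ twisted by $\beta$. So some polynomial $h$ with $h(e)\ne0$ is homogeneous of degree $j>0$ and transforms under $M$ by the character $j\beta$. The valuation of $h(e)$ is at least $j\varphi(z)$ minus a constant, so $\varphi$ is bounded above.

On each apartment, $\varphi$ is a minimum of functions $(\alpha-\beta,z)+c$, with $\alpha\in\Phi$ and $c$ in a fixed discrete subgroup of $\Q$. Its maximum there is attained, and has bounded denominator. So $\varphi$ attains its supremum at some point $x$. After conjugating $e$ by $M$, we may assume $x\in\mathcal A$.

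Let $r$ be the depth of $e$ at $x$, and let $v\in V(\beta)$ be its reduction. We claim that $v\in S'_\beta$. Otherwise, by (K1) and after conjugation by $M_{x,0}$, the point $\gamma$ nearest to $0$ in the hull of the weights of $v$ has $|\gamma|>|\beta|$. Every weight $\alpha$ of $v$ then satisfies
$$(\alpha-\beta,\gamma)\ge|\gamma|^2-|\beta|^2>0.$$
Moving $x$ slightly in the direction $\gamma$ increases $\varphi$, a contradiction. Thus $v\in S_\beta$ by (K2).

For large $j$, the equality \eqref{E:deep} gives
$$m_\Theta(\varpi^{-2j}v)=\sum_{\OO'}c_{\OO'}\,q^{j\dim\OO'}\mu_{\OO'}([v]).$$
Consider the orbits with $c_{\OO'}\ne0$ that meet the open set $[v]$. Those of largest dimension belong to $\Nmax(\Theta)$, so their coefficients are positive. Hence the sum is positive for large $j$, and $N(x,r-2j,\beta)\ne0$. By Step 1, $\OO\le\OO_\nu$.

\emph{Step 3: a positive polynomial.} We may assume $\OO_\nu\ne0$. Over $\Q_{p'}$, some orbit of type $\OO_\nu$ has a positive coefficient. By Proposition \ref{P:hom}, it is lifted from some ${\rm Lie}(L_x)$, with cocharacter $\lambda$. Up to translation there are finitely many choices for $\lambda$ and the facet of $x$. So one choice works for infinitely many $p'$.

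Put $\beta=2\lambda/(\lambda,\lambda)$. Fix a generic $t>0$, so large that \eqref{E:deep} holds over $F$ at $(x_t,r_t)=(x-t\lambda,-2t)$. Then $V_{x_t,r_t}=\bl(2)$. Over $\mathbb F_{p'}$, the stratum $S_\beta$ consists of the rational points of the open $L_\beta$-orbit. By Proposition \ref{P:hom}, Lemma \ref{L:hensel} and Proposition \ref{P:lead}, the value of $N(x_t,r_t,\beta)$ at $p'$ is
$$p'^{\,a}\sum_{v\in S_\beta}\tau_v(\sigma_x),$$
with $a$ independent of $p'$.

The numbers $\tau_v(\sigma_x)$ are nonnegative and not all zero. They are constant on $L_\beta(\mathbb F_{p'})$-orbits, and lie in a finite set independent of $p'$. There are boundedly many such orbits. The size of each is $|L_\beta(\mathbb F_{p'})|$ divided by a bounded integer and by the order of a connected group of bounded dimension. These group orders are values at $p'$ of polynomials from a finite list, each a product of cyclotomic polynomials and a power of the variable. All of them are positive on $(1,\infty)$.

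Passing again to infinitely many $p'$, we find that the polynomial $N(x_t,r_t,\beta)$ is a fixed nonempty sum of rational functions that are positive on $(1,\infty)$. In particular it is positive at $q$.

\emph{Step 4: the lower bound.} By Step 3, over $F$ some $v\in S_\beta$ has $m_\Theta(v)>0$. By \eqref{E:deep}, the coset $[v]$ contains an element $e$ of an orbit with nonzero coefficient. Let $\OO$ be its type. By the Iwasawa decomposition, after conjugation by $G_{x_t,0}$ the canonical parabolic subgroup of $e$ contains $T$. Then $e\in\g^*(\ge2)$ for a cocharacter $\lambda'\in Y$ conjugate to a neutral cocharacter of $e$.

All weights $\alpha$ of $v$ now satisfy $\alpha(\lambda')\ge2$. Hence $|\beta_{\OO_\nu}|=|\beta(v)|\ge|\beta_\OO|$. Since $\OO\le\OO_\nu$ by Step 2, (K3) gives $\OO=\OO_\nu$.
\end{proof}

\section{The leading coefficients}

For a nilpotent $v\in{\rm Lie}(L_x)(k)$, let $A_v$ be the component group of its centralizer in $L_x$. For $a\in A_v$, let $v_a$ be a rational point of the same geometric orbit obtained by twisting $v$ by $a$. Write $\OO(v)$ for the orbit of a lift of $v$.

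\begin{thm}\label{T:cO}
Let $p$ be very good. Every nilpotent orbit has the form $\OO(v)$ for some $x$ and $v$, and the following hold.
\begin{enumerate}
\item[(i)] If $\OO(v)\in\Nmax(\Theta)$, or if $\OO(v)$ has type $\OO_\nu$, then $c_{\OO(v)}=\langle\Gamma_v,\theta_x\rangle$.
\item[(ii)] Let $\OO(v)$ have type $\OO_\nu$. The mean of $c_{\OO(v')}$ over the $T_{x,\rm ad}(k)$-conjugates $v'$ of $v$ is $\tau_v(\sigma_x)$. If $x$ is persistent, in particular if $\ol G$ is saturated, then
$$c_{\OO(v)}=\tr\big(\Fr,\ \Hom_{W_x}(\varepsilon\otimes\C[\XX],H^{\rm top}(\mathcal B_v))\big).$$
\item[(iii)] Let $\ol G$ be persistent, let $x=\rho^\vee$, and let $\OO(v)$ have type $\OO_\nu$. Then
$$\frac1{|A_v|}\sum_{a\in A_v}c_{\OO(v_a)}=\langle E_\nu,\varepsilon\otimes\sigma^\XX\rangle_W.$$
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{P:hom}(ii). By Theorem \ref{T:WF}, no orbit of dimension greater than $\dim\OO_\nu$ has a nonzero coefficient. So (i) and (ii) follow from Proposition \ref{P:lead}.

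For (iii), note that $L_x\simeq G_k$ and $\sigma_x=\sigma^\XX$. Under the identification of $\mathcal B_{v_a}$ with $\mathcal B_v$, Frobenius acts on the components as $a\circ\Fr$. By (ii), the mean is the trace of $\Fr$ on
$$\Hom_W\big(\varepsilon\otimes\sigma^\XX,\ H^{\rm top}(\mathcal B_v)^{A_v}\big).$$
The space $H^{\rm top}(\mathcal B_v)^{A_v}$ is the irreducible representation $E_\nu$. Frobenius commutes with $W$, so it acts on this space by a scalar. That scalar is $1$, because Frobenius fixes the sum of all the components. This gives the formula.
\end{proof}

For the five-fold cover of $G_2$, one has $A_v=S_3$, and (iii) reads $(8+3\cdot4+2\cdot2)/6=4$.

\end{document}
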